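\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ad}{{\rm ad}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\title{Laws of Motion for a Point Charge Coupled to a Massless Scalar Bose Field in One and Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time motion of a point charge $g$ in the massless Nelson model on the line and in the plane. There are no cutoffs, and $g\neq0$ is arbitrary. On the line a constant force $F$ produces the terminal velocity $u$ given by $F=g^2u/(2(1-u^2))$, with Gaussian fluctuations of size $\sqrt{\log t}$. For the relativistic kinetic energy this holds for every force and every state. In the plane the mass shell is flat and every state moves at most like $t/\log t$. Newton's law and the analogue of Balmer's formula hold there with the running mass $(g^2/4\pi)\log t$.
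\end{abstract}

\section{Introduction}

Nelson's model \cite{ne} describes point charges coupled linearly to a scalar Bose field. For the massless field in three dimensions, Hirokawa, Hiroshima and Spohn \cite{hhs} removed both cutoffs from the hydrogen-like atom and found its ground state at small coupling. The binding energy was then expanded in \cite{hahs}, and existence and uniqueness of the ground state at every coupling were proved in \cite{hm}.

A larger question lies behind the last section of \cite{hhs}. The dressed charge is expected to obey a simple law of motion whose coefficients are supplied by the field, and Balmer's formula should hold with the same coefficients. Can such a law be deduced from $e^{-itH}$, at fixed coupling and for arbitrarily long times? We do this in dimensions $d=1,2$. There the infrared singularity is so strong that the coefficients can be computed exactly and do not depend on the bare mass. We prove nothing about $d=3$.

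We set $\hbar=c=1$ and work in ${\cal H}=L^2(\R^d)\otimes{\cal F}$, where ${\cal F}$ is the symmetric Fock space over $L^2(\R^d)$. The particle has position $x$, momentum $p$, bare mass $m>0$ and charge $g\ne0$. Let $\omega(k)=|k|$, $\Hf=\dG(\omega)$, $\Nf=\dG(1)$ and $P=p+\dG(k)$. We write
\[
\Phi(h)=a(h)+a^*(h),\qquad W(h)=e^{a^*(h)-a(h)},\qquad h_x(k)=e^{-ik\cdot x}h(k).
\]
Formally the interaction is $\Phi(v_x)$, with
\[
v(k)=g\,(2\pi)^{-d/2}(2|k|)^{-1/2}.
\]
Heisenberg operators are denoted by $Y(t)$. Thus the law of $x(t)$ in a state $\Psi$ is $\|(e^{-itH}\Psi)(x)\|_{\cal F}^2\,dx$. Further, $\br{Y}_\Psi=\br{\Psi,Y\Psi}$, $Y\circ Y'=(YY'+Y'Y)/2$ and $\br{x}=(1+x^2)^{1/2}$. Constants may depend on $g$ and $m$.

\medskip
\noindent{\bf The plane.} Let $f=1_{|k|\le1}v/\omega$ and $v^>=1_{|k|>1}v$. As in \cite{ar,hhs}, the soft part of the static field is removed by the shift $a\to a-f_x$. Up to a constant the Hamiltonian becomes
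\begin{equation}\label{H}
H=\frac1{2m}\Pi^2+\Hf+\Phi(v^>_x),\qquad \Pi=p+\Phi(kf_x).
\end{equation}
It is defined as a form in Section 2 and commutes with $P$. Let $E_0=\inf\sigma(H)$, and let $E(P)$ be the bottom of the spectrum at fixed total momentum. Put
\[
\mu=\frac{g^2}{4\pi},\qquad m(t)=\mu\log t=\int_{1/t<|k|<1}\frac{v^2}{\omega}\,d^2k .
\]
Thus $m(t)$ is the energy of the static field between the distances $1$ and $t$.

\begin{theorem}[free motion]\label{T1}
Let $d=2$.
\begin{enumerate}
\item[(i)] $E(P)=E_0$ for all $P$.
\item[(ii)] There is a constant $C$ with the following property. Let $\varepsilon>0$ and $\Psi=\chi(H)\Psi'$, where $\chi\in C_0^\infty(\R)$ vanishes above $E_0+\varepsilon$ and $\Psi'\in D(|x|)\cap D(|P|)\cap D(\Nf^{1/2})$. Then
\[
\limsup_{t\to\infty}\Big\|\Big(\frac{m(t)}{t}\,x(t)-P\Big)\Psi\Big\|\le C\sqrt\varepsilon\,(1+\varepsilon)\|\Psi\|.
\]
\item[(iii)] In every state the laws of $x(t)\log t/t$, $t\geq2$, are tight.
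\end{enumerate}
\end{theorem}

\noindent{\it Remark.} By (i) there are vectors as in (ii) with $\varepsilon$ arbitrarily small and $P$ close to any prescribed value. Hence both the scale $t/\log t$ and the constant $\mu$ are sharp.

\begin{theorem}[Newton's law]\label{T2}
Let $d=2$, and let $U\in C^2(\R^2)$ be real and bounded together with its first and second derivatives. Let $q$ solve $\ddot q=-\nabla U(q)$, $q(0)=\dot q(0)=0$. Consider the evolution generated by $H+U(x/L)$ and put $T=L\sqrt{m(L)}$. Then, in every state and for every $\tau>0$,
\[
x(T\tau)/L\to q(\tau)\quad\mbox{in probability as }L\to\infty .
\]
\end{theorem}

A nucleus of charge $Zg$, $Z>0$, fixed at the origin adds the Coulomb potential $\lambda\log|x|$, where $\lambda=Zg^2/2\pi$. Let $e_*$ be the lowest eigenvalue of $-\frac12\Delta+\log|x|$ on $L^2(\R^2)$.

\begin{theorem}[Balmer's formula]\label{T3}
Let $d=2$. As $\lambda\to0$ at fixed $g$,
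\[
\inf\sigma(H+\lambda\log|x|)=E_0+\lambda\Big(e_*-\frac12\log\big(\lambda\,m(1/\lambda)\big)+o(1)\Big).
\]
\end{theorem}

Up to $o(\lambda)$, the shift from $E_0$ is the ground state energy of a Schr\"odinger particle of mass $m(1/\lambda)$.

\medskip
\noindent{\bf The line.} Here the kinetic energy may be $\Omega(p)=p^2/2m$ or $\Omega(p)=\sqrt{p^2+m^2}$. For $|u|<1$ put $\omega_u=|k|-uk$, $f^u=v/\omega_u$, and define the closed form
\begin{equation}\label{Ku}
K_u=\Omega(p)-up+\int\omega_u\,(a+f^u_x-f^u)^*(a+f^u_x-f^u)\,dk .
\end{equation}
The operator $K_0$ is the Nelson Hamiltonian after the shift $a\to a-f^0$, which gives the field the correct behavior at infinity. Under a constant force $F$ the Hamiltonian is $H_F=K_0-Fx$. Define $u\in(-1,1)$ and $\gamma>0$ by
\begin{equation}\label{ohm}
F=\frac{g^2}{2}\,\frac{u}{1-u^2},\qquad
\gamma=\frac{dF}{du}=\frac{g^2}4\Big(\frac1{(1-u)^2}+\frac1{(1+u)^2}\Big).
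\end{equation}

\begin{theorem}[friction]\label{T4}
Let $d=1$. Under $e^{-itH_F}$ the convergence in law
\begin{equation}\label{clt}
\frac{x(t)-ut}{\sqrt{\log t}}\ \longrightarrow\ {\cal N}\Big(0,\frac2{\pi\gamma}\Big),\qquad t\to\infty,
\end{equation}
holds in the following cases.
\begin{enumerate}
\item[(i)] For $\Omega(p)=\sqrt{p^2+m^2}$: for every $F$ and every state.
\item[(ii)] For $\Omega(p)=p^2/2m$: for every state if $F=0$, and in general for all states in the range of an isometry ${\cal W}_F$. The projection onto this range tends strongly to $1$ as $F\to0$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark.} This is Ohm's law with mobility $2/g^2$, the limit $t\to\infty$ being taken before $F\to0$. Some restriction in (ii) is to be expected, since a classical particle that outruns the waves feels no friction.

\medskip
Earlier results differ from ours in the coupling, in the nature of the dynamics, or in the time variable. If the coupling is linear in $x$, the Hamiltonian is quadratic and can be solved. Logarithmic spreading was found for that case by Hakim and Ambegaokar \cite{ha}, and the dependence on the infrared exponent by Grabert, Schramm and Ingold \cite{gsi}. For classical particles, friction was derived from translation invariant Hamiltonians by Bruneau and De Bi\`evre \cite{bdb} and by Fr\"ohlich, Gang and Soffer \cite{fgs}. Classical self-forces in one and two dimensions are discussed in \cite{bo,htf}. The quantized model of \cite{bdb} is studied by spectral methods in \cite{br,dfs,ds}. De Roeck, Fr\"ohlich and Schnelli \cite{drfs} obtain a drift for a lattice particle weakly coupled to thermal reservoirs. In imaginary time, subdiffusive bounds for paths with long memory are due to Betz, Schmidt and Sellke \cite{bss}. The theorems above concern real time, the full nonlinear coupling, and every value of $g$.

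Both proofs start from conservation of momentum. The momentum of the field consists of a part bounded by the energy and an infrared divergent part that is linear in the field. In the plane we show that each octave of soft modes contributes a fixed multiple of the velocity to the linear part, up to a time derivative and quadratic terms. The quadratic terms of all octaves together are bounded by the energy. On the line the linear part equals $\gamma x(t)$ minus a functional of the initial field. To use this we must show that the particle does not overtake its own radiation.

Section 2 contains the energy bounds in the plane and Section 3 the equation of motion. Theorems \ref{T1}--\ref{T3} follow in Sections 4 and 5. Sections 6--9 treat the line and are independent of Sections 2--5. Open problems are listed in Section 10, and facts about commutators are collected in Appendix A.

\section{Energy bounds in the plane}

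Call $h$ \emph{real} if $h(-k)=\overline{h(k)}$. In the Schr\"odinger representation of ${\cal F}$ the fields $\Phi(h)$ with real $h$ are multiplication operators, $a$ is the gradient, and $W(h)$ is a shift followed by multiplication with a positive function. We often use
\begin{equation}\label{std}
\|\Phi(h)\Psi\|\le2\|\omega^{-1/2}h\|\,\|\dG(\omega1_{{\rm supp}\,h})^{1/2}\Psi\|+\|h\|\,\|\Psi\|.
\end{equation}

Although $f\notin L^2$, the differences $f_x-f_{x+y}$ are real and square integrable. We define $\Pi$ as the generator of the unitary representation
\begin{equation}\label{Pi}
(e^{iy\cdot\Pi}\Psi)(x)=W(f_x-f_{x+y})\Psi(x+y).
\end{equation}
For $h\in L^2$ of bounded support,
\begin{equation}\label{com}
i[\Pi_j,\Phi(h_x)]=\Phi(-ik_jh_x)-2\,\Im\br{k_jf,h},\qquad i[\Hf,\Phi(h_x)]=\Phi(i\omega h_x).
\end{equation}

Let $Q=D(|\Pi|)\cap D(\Hf^{1/2})$ with its natural norm. For $h=v1_{\Lambda<|k|<\Lambda'}$, $\Lambda\ge1$, we write, following Lieb and Yamazaki \cite{ly},
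\[
\Phi(h_x)=\sum_ji[\Pi_j,\Phi(ik_jh_x/k^2)].
\]
By (\ref{std}) the expectation of this operator is at most $C\Lambda^{-1/2}\|\Psi\|_Q^2$. Hence $\Phi(v_x^>)$ exists as a limit of forms and has relative form bound zero. This defines $H$, with form domain $Q$.

For $0<\kappa\le1$ let $f^\kappa=f1_{|k|>\kappa}$ and $f^<=f-f^\kappa$. Let $H_\kappa$ be the operator (\ref{H}) with $f^\kappa$ in place of $f$, on the Fock space of the modes $|k|>\kappa$. Let $E_\kappa=\inf\sigma(H_\kappa)$.

\begin{lemma}[energy of the soft bosons]\label{soft}
One has $E_\kappa\ge E_0-\mu\kappa/2m$. A unitary operator commuting with $x$ transforms the form $H-\dG(\omega1_{|k|\le\kappa})$ into that of $H_\kappa\otimes1$. Consequently
\[
\dG(\omega1_{|k|\le\kappa})\le H-E_0+\mu\kappa/2m .
\]
\end{lemma}

\begin{proof}
Tensoring a trial state for $H_\kappa$ with the vacuum of the soft modes raises its energy by $\|kf^<\|^2/2m=\mu\kappa/2m$. This gives the first claim. By (\ref{Pi}), conjugation with $W(f^<_x-f^<)$ turns $\Pi$ into $p+\Phi(kf^\kappa_x)$. It does not affect the modes $|k|>\kappa$.
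\end{proof}

The next lemma retains the remainder in the diamagnetic inequality.

\begin{lemma}[bound on currents]\label{cur}
Let $\Psi\in Q$, $\|\Psi\|=1$ and $\br{H}_\Psi\le E_0+\varepsilon$. Let $Y,Y_n$ be real multiplication operators. Let $h_n\in L^2$ be finitely many real functions supported in disjoint annuli away from $0$. Then
\begin{align}
|\Re\br{Y\Psi,\Pi_j\Psi}|&\le\sqrt{2m\varepsilon}\,\|Y\Psi\|,\label{c1}\\
\Big|\sum_n\Re\br{Y_n\Psi,\Phi(i\omega h_{n,x})\Psi}\Big|&\le2\sqrt\varepsilon\Big(\sum_n\|\omega^{1/2}h_n\|^2\|Y_n\Psi\|^2\Big)^{1/2},\label{c2}\\
|\br{\dG(k_j)}_\Psi|&\le C\sqrt{\varepsilon(1+\varepsilon)}.\label{c3}
\end{align}
The same holds for $H_\kappa$ and $E_\kappa$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Write $\Psi=s|\Psi|$ with $|s|=1$, and decompose
\[
\bar s\,a\Psi=\alpha+i\beta,\qquad \bar s\,i\Pi_j\Psi=\alpha_j+i\beta_j .
\]
Here $\alpha,\beta$ take values in the real functions of $k$, and $\alpha_j,\beta_j$ are real scalars. The group (\ref{Pi}) commutes with taking absolute values. By the chain rule, $|\Psi|\in Q$, $a|\Psi|=\alpha$ and $i\Pi_j|\Psi|=\alpha_j$. The interaction is a limit of multiplication operators, so it has the same expectation in $\Psi$ and in $|\Psi|$. Therefore
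\[
\|\omega^{1/2}\beta\|^2+\frac1{2m}\sum_j\|\beta_j\|^2=\br{H}_\Psi-\br{H}_{|\Psi|}\le\varepsilon .
\]

Now $\Re\br{Y\Psi,\Pi_j\Psi}=\int Y|\Psi|\beta_j$, which gives (\ref{c1}). For real $h$ we have $\Phi(ih)=i\Phi(h)-2ia(h)$, and hence
\[
\Re\br{Y\Psi,\Phi(i\omega h_x)\Psi}=2\int Y|\Psi|\,\br{\omega h_x,\beta}.
\]
The Schwarz inequality gives (\ref{c2}). Finally, $|\alpha(k)|$ and $|\beta(k)|$ are even in $k$. Only the mixed term contributes to $\br{\dG(k_j)}_\Psi$, and it is at most $2\|\omega^{1/2}\alpha\|\,\|\omega^{1/2}\beta\|$. Since $\|\Psi\|_Q^2\le C(1+\varepsilon)$, this proves (\ref{c3}).
\end{proof}

\section{Equation of motion in the plane}

Fix an integer $N\ge1$ and put $\kappa=e^{-N}$.

\subsection{Expansion over energy scales}

For $1\le n\le N$ let $1_n$ be the indicator function of $e^{-n}<|k|\le e^{1-n}$. Define
\[
b_{n,l}=-ik_l1_nf/\omega,\quad B_{n,l}=\Phi((b_{n,l})_x),\quad J_{n,jl}=\partial_{x_j}B_{n,l},\quad \Lambda_n=\dG(\omega1_n)+e^{-n}.
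\]
The functions $b_{n,l}$ are real. Thus the $B_{n,l}$ and all their derivatives in $x$ are commuting multiplication operators. One computes
\begin{equation}\label{b}
\br{b_{n,j},\omega b_{n,l}}=\frac\mu2\,\delta_{jl},\qquad\|\omega^\nu b_{n,l}\|\le C_\nu e^{n(1/2-\nu)} .
\end{equation}
Let a dot denote $i[\Hf,\cdot\,]$. By (\ref{com}),
\begin{equation}\label{dB}
i[\Pi_j,B_{n,l}]=\mu\delta_{jl}+J_{n,jl},\qquad\sum_n\dot B_n=\Phi(kf^\kappa_x)=:A^\kappa .
\end{equation}

The operator $B_n$ plays the role of the corrector of Kipnis and Varadhan \cite{kv}. It does not suffice by itself, because at bounded energy $\sum_nJ_n$ can be of order $\sqrt N$. We add a quadratic term and set
\[
G_l=\sum_n\big(B_{n,l}-\mu^{-1}J_{n,lr}B_{n,r}\big),
\]
where repeated vector indices are summed. The term linear in $J_n$ then cancels:
\begin{align*}
i[\Pi_j,G_l]&=\mu N\delta_{jl}+S_{jl},& S_{jl}&=-\mu^{-1}\sum_n\big((\partial_jJ_{n,lr})B_{n,r}+J_{n,lr}J_{n,jr}\big),\\
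i[\Hf,G_l]&=A^\kappa_l+R_l,& R_l&=-\mu^{-1}\sum_n\big(\dot J_{n,lr}\circ B_{n,r}+J_{n,lr}\circ\dot B_{n,r}\big).
\end{align*}
Since $G$ commutes with $\Phi(v^>_x)$, we obtain
\begin{equation}\label{HG}
i[H,G_l]=\frac{\mu N}m\Pi_l+A_l^\kappa+R_l+\frac1m\Pi_j\circ S_{jl}
\end{equation}
as forms on $D(H)$; see (A3) in Appendix A.

\begin{lemma}\label{rem}
Let $\|\Psi\|=1$ and $\|(H-E_0)\Psi\|\le\varepsilon$. Then, uniformly in $N$,
\[
|\br{R_l}_\Psi|+|\br{\Pi_j\circ S_{jl}}_\Psi|+\kappa\,|\br{G_l}_\Psi|\le C(1+\varepsilon)\sqrt{\varepsilon+\kappa}.
\]
\end{lemma}

\begin{proof}
The operator $\Lambda_n$ is comparable to $e^{-n}(\dG(1_n)+1)$. By (\ref{b}), each of $e^{-n}B_n$, $J_n$ and $e^n\partial J_n$ is bounded relative to $\Lambda_n^{1/2}$. A product of two of them is bounded relative to $\Lambda_n$. These bounds are uniform in $n$. By (\ref{c2}),
\[
|\br{R_l}_\Psi|\le C\sqrt\varepsilon\Big(\sum_n\br{\Lambda_n}_\Psi\Big)^{1/2}\le C\sqrt{\varepsilon(1+\varepsilon)}.
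\]

For fixed $x$ the summands $S_n$ of $S_{jl}$ act in different tensor factors of ${\cal F}$, and $S_n^2\le C\Lambda_n^2$. Hence $\pm S_nS_{n'}\le C\Lambda_n\Lambda_{n'}$. By (A3),
\[
\|S_{jl}\Psi\|\le C\Big\|\sum_n\Lambda_n\Psi\Big\|\le C(1+\varepsilon).
\]
Now (\ref{c1}) bounds the second term.

Finally, $\br{\Lambda_n}_\Psi\le\varepsilon+Ce^{-n}$ by Lemma \ref{soft}. Insert this into
\[
|\br{G_l}_\Psi|\le C\sum_ne^n\big(\br{\Lambda_n}_\Psi^{1/2}+\br{\Lambda_n}_\Psi\big).\qedhere
\]
\end{proof}

\subsection{The momentum}

Let $A^<=\Phi(kf^<_x)$, and let $P_\kappa=P+A^<$ be the generator of the group $e^{iy\cdot A^<}e^{iy\cdot P}$.

\begin{lemma}\label{mom}
As forms on $Q$, $P_\kappa=\Pi+\dG(k)-A^\kappa$. The form $i[H,P_\kappa]=i[H,A^<]$ has norm $O(\kappa)$ on $Q$. For $\Psi$ as in Lemma \ref{cur},
\[
|\br{i[H,P_\kappa]}_\Psi|\le C\kappa\sqrt{(1+\varepsilon)(\varepsilon+\kappa)}.
\]
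\end{lemma}

\begin{proof}
Put $r_y=f_x-f_{x+y}-i(k\cdot y)f^<_x$. Then $r_y=i(k\cdot y)f_x^\kappa+O(y^2)$ in the norm $\|(1+\omega^{-1/2})\,\cdot\,\|$. By (\ref{Pi}),
\[
e^{iy\cdot P_\kappa}=e^{iO(|y|^3)}\,W(r_y)^*\,e^{iy\cdot\Pi}\,e^{iy\cdot\dG(k)} .
\]
Differentiating matrix elements between vectors of $Q$ at $y=0$ gives the first claim. By (\ref{com}),
\[
i[H,A_l^<]=\Phi(i\omega k_lf_x^<)+m^{-1}\Pi_j\circ\Phi(-ik_jk_lf^<_x).
\]
We have $\|\omega^{3/2}f^<\|\le C\kappa$ and $\|\omega^2f^<\|\le C\kappa^{3/2}$. The estimates follow from (\ref{std}) and Lemma \ref{soft}.
\end{proof}

Let $V\in C^2(\R^2)$ be real and bounded together with its first and second derivatives. For the evolution generated by $H_V=H+V(x)$ put
\[
D_t=\mu N\,(x(t)-x)-tP_\kappa+\int_0^t(t-s)\nabla V(x(s))\,ds .
\]

\begin{proposition}[equation of motion]\label{eom}
Let $\tilde\chi\in C_0^\infty(\R)$, $0\le\tilde\chi\le1$. Suppose that $\|(H-E_0)1_{{\rm supp}\,\tilde\chi}(H_V)\|\le\varepsilon$. Let $\Psi=\tilde\chi(H_V)\Psi$ be a unit vector in $D(|x|)\cap D(|P_\kappa|)$. Then, for $0\le t\le e^N$,
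\[
\|D_t\Psi\|\le Ce^N(1+\varepsilon)\sqrt{\varepsilon+\kappa}+C'\big(N+t\|\nabla V\|_\infty+t^2\|\nabla^2V\|_\infty\big).
\]
Only $C'$ depends on $\tilde\chi$ and $\|V\|_\infty$.
\end{proposition}

\begin{proof}
We have $i[H_V,x]=\Pi/m$ and $[V,G]=0$. Eliminate $A^\kappa$ from (\ref{HG}) by Lemma \ref{mom}. This gives
\[
i[H_V,\mu Nx-G]=P_\kappa-\big(\Pi+\dG(k)+R+m^{-1}\Pi\circ S\big).
\]
Moreover $i[H_V,P_\kappa]=-\nabla V+i[H,P_\kappa]$. Integrate the first identity once and the second twice.

The spectral subspace of $H_V$ for ${\rm supp}\,\tilde\chi$ is invariant, so Lemmas \ref{cur}, \ref{rem} and \ref{mom} apply to its unit vectors at all times. Since $\kappa t\le1$, the symmetric form $D_t$ is bounded on this subspace by $Ce^N(1+\varepsilon)\sqrt{\varepsilon+\kappa}$. This bounds $\tilde\chi(H_V)D_t\Psi$.

The remaining part is $[D_t,\tilde\chi(H_V)]\Psi$. By (A2), the commutators of $\tilde\chi(H_V)$ with $x$, $P_\kappa$ and $\nabla V$ are $O(1)$, $O(\kappa+\|\nabla V\|_\infty)$ and $O(\|\nabla^2V\|_\infty)$, respectively.
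\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $b$, $B$ and $J$ be the sums of $b_n$, $B_n$ and $J_n$ over $n\le N$. The multiplication operator
\[
X=x-B/(\mu N)
\]
is the position of the dressed particle. By (\ref{dB}) it satisfies
\begin{equation}\label{X}
i[\Pi_j,X_l]=-\frac{J_{jl}}{\mu N},\qquad[a(k),X]=-\frac{b_x(k)}{\mu N},\qquad i[P_j,X_l]=\delta_{jl}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The unitary operator $e^{i\xi\cdot X}$ shifts $P$ by $\xi$. For $\Psi\in Q$, both $\|J\Psi\|$ and $\|\omega^{1/2}b\|$ are $O(\sqrt N)$. By (\ref{X}) the energy of $e^{i\xi\cdot X}\Psi$ therefore tends to that of $\Psi$ as $N\to\infty$. The forms at fixed momentum have a common domain and are polynomial in $P$, so $E(\cdot)$ is continuous. Choosing $\Psi$ concentrated near one momentum gives $E(P+\xi)\le E(P)$ for all $P$ and $\xi$.

(ii) Apply Proposition \ref{eom} with $V=0$ and $N=\lceil\log t\rceil$. Take $\tilde\chi=1$ on ${\rm supp}\,\chi$ and $\tilde\chi=0$ above $E_0+2\varepsilon$. By (A2), $\Psi\in D(|x|)$ and
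\[
\|(P_\kappa-P)\Psi\|\le C_\chi\big(\|A^<\Psi'\|+\kappa\|\Psi'\|\big)\to0 .
\]
Since $\mu N/m(t)\to1$, the claim follows.

(iii) The vectors in (ii), with $\varepsilon$ arbitrary, are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $V=U(\cdot/L)$ and $\Psi_L=\chi(H_V)\Psi'$, with $\chi\in C_0^\infty$ and $\Psi'$ as in Theorem \ref{T1}. Then $\Psi_L\to\chi(H+U(0))\Psi'$, and these limits are dense. By (A2), $\|x\Psi_L\|$ and $\|P_\kappa\Psi_L\|$ stay bounded.

Fix $\tau_0>0$ and take $N=\lceil\log(T\tau_0)\rceil$. Then $T^2/(\mu NL^2)\to1$ and $e^N/(NL)=O(N^{-1/2})$. Divide the estimate of Proposition \ref{eom} by $\mu NL$. With $q_L(\tau)=x(T\tau)/L$ we get
\[
\sup_{0\le\tau\le\tau_0}\Big\|\Big(q_L(\tau)+\int_0^\tau(\tau-\sigma)\nabla U(q_L(\sigma))\,d\sigma\Big)\Psi_L\Big\|\to0 .
\]
By the spectral theorem,
\[
\|(\nabla U(q_L(\sigma))-\nabla U(q(\sigma)))\Psi_L\|\le\|\nabla^2U\|_\infty\|(q_L(\sigma)-q(\sigma))\Psi_L\|.
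\]
Gronwall's lemma yields $\|(q_L(\tau)-q(\tau))\Psi_L\|\to0$.
\end{proof}

\section{Ground state energy of the planar atom}

We prove Theorem \ref{T3}. Take $N=\lceil\log(1/\lambda)+\frac12\log\log(1/\lambda)\rceil$. Then $\kappa=o(\lambda)$ and $\mu N/m(1/\lambda)\to1$.

\medskip
\noindent{\it Lower bound.} By Lemma \ref{soft} we may replace $H$ by $H_\kappa$, and $E_\kappa\ge E_0-o(\lambda)$. Let $E_\kappa+\varepsilon(P)$ be the bottom of the spectrum of $H_\kappa$ at total momentum $P$. For $H_\kappa$ one has $P=\Pi+\dG(k)-A^\kappa$. Apply Lemma \ref{cur}, with $Y=Y_n=1$, to almost minimizing states concentrated near one momentum. By (\ref{b}),
\[
|P|\le\sqrt{\varepsilon(P)}\,\Big(\sqrt{2\mu N}+C\sqrt{1+\varepsilon(P)}\Big).
\]
Hence $\varepsilon(P)\ge\min\{P^2/2M,\,|P|/\sqrt{2M}\}$, where $\sqrt{2M}=\sqrt{2\mu N}+2C$.

The transformation $e^{ix\cdot\dG(k)}$ commutes with $x$ and turns $P$ into $p$. As in \cite{ls}, it follows that
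\[
\inf\sigma(H_\kappa+\lambda\log|x|)\ge E_\kappa+\inf\sigma(\varepsilon(p)+\lambda\log|x|).
\]
After scaling $x$ by $(M\lambda)^{-1/2}$, the last term is at least
\[
-\frac\lambda2\log(M\lambda)+\lambda\inf\sigma\Big(\min\Big\{\frac{p^2}2,\frac{|p|}{\sqrt{2\lambda}}\Big\}+\log|x|\Big).
\]
The operators in parentheses have compact resolvent and increase to $p^2/2+\log|x|$ as $\lambda\downarrow0$. Their lowest eigenvalues therefore tend to $e_*$. Since $M/m(1/\lambda)\to1$, the lower bound follows.

\medskip
\noindent{\it Upper bound.} Now let $M=\mu N$ and $L=(M\lambda)^{-1/2}$. Choose a unit vector $\Psi\in Q$ with $\br{H}_\Psi\le E_0+\kappa$. Then $\br{\Lambda_n}_\Psi\le Ce^{-n}$ by Lemma \ref{soft}, so that
\[
\|J\Psi\|\le C,\qquad\|B\Psi\|\le Ce^{N/2}=o(ML).
\]

Let $\psi\in C_0^\infty(\R^2)$ be real and normalized, and put $\Psi_z=L^{-1}\psi((X-z)/L)\Psi$. As in \cite{gll} we average over $z$. We have $\int\|\Psi_z\|^2dz=1$. In the energy the mixed terms integrate to zero, because $\int\psi\nabla\psi=0$. By (\ref{X}) and (\ref{b}),
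\[
\int\br{H}_{\Psi_z}dz\le\br{H}_\Psi+\frac{\|\nabla\psi\|^2}{L^2}\Big(\frac1{2M}+\frac C{M^2}\Big)\le E_0+\frac\lambda2\|\nabla\psi\|^2+o(\lambda).
\]
The function $\varphi(w)=\int\psi(y)^2\log|y+w|\,dy$ is Lipschitz continuous. Hence
\[
\int\br{\log|x-z|}_{\Psi_z}dz=\log L+\br{\varphi(B/(ML))}_\Psi=\log L+\varphi(0)+o(1).
\]
The operators $H+\lambda\log|x-z|$ are unitarily equivalent for all $z$. Minimizing over $\psi$ gives the upper bound. \qed

\section{Change of frame on the line}

From now on $d=1$. We write $n={\rm sgn}\,k$ and $s_n=1-nu$, so that
\begin{equation}\label{fu}
\omega_u=s_n|k|,\qquad(f^u)^2=\frac{g^2}{4\pi s_n^2|k|^3}.
\end{equation}

Since $\|\omega^{1/2}(f_x^u-f^u)\|^2\le C|x|$, the operators $K_u+x^2$ have the common form domain
\[
Q_1=D(\Omega^{1/2})\cap D(\Hf^{1/2})\cap D(x).
\]
The double commutator $[x,[x,K_u]]$ is bounded, so their operator domain is $D(K_u)\cap D(x^2)$. The commutators of $K_u$ and of $x$ with $K_u+x^2$ are bounded forms on $Q_1$. By the commutator theorem of Faris and Lavine \cite{fl}, $H_F$ is essentially self-adjoint on $D(K_0)\cap D(x^2)$, and $e^{-itH_F}$ and $e^{-itK_u}$ act continuously on $Q_1$.

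Let $u$ be given by (\ref{ohm}). For $t,R\ge0$ put
\[
w_t=f^0-f^ue^{-iukt}+(f^u-f^0)\big(2e^{-i\omega(t+R)}-e^{-i\omega(t+2R)}\big).
\]
This is a classical field of a charge moving with velocity $u$. Its wave fronts lie at $\pm(t+R)$ and $\pm(t+2R)$. Since $\omega_uf^u=\omega f^0$, we have $w_t=O(|k|^{1/2})$ as $k\to0$. Thus $w_t$, $\omega^{1/2}w_t$ and $\omega^{-1/2}\partial_tw_t$ are square integrable.

\begin{lemma}\label{frame}
There is a phase $\vartheta(t)$ such that $T_t=e^{i\vartheta(t)}W(w_t)e^{-iutP}$ satisfies $T_t^*xT_t=x+ut$ and, as forms on $Q_1$,
\[
T_t^*H_FT_t-iT_t^*\partial_tT_t=K_u+U_t(x).
\]
Here $U_t$ is a real function with
\[
|U_t(x)|\le\frac{C|u|}{1-|u|}\,(|x+ut|-t-R)_+ .
\]
\end{lemma}

\begin{proof}
Write $x'=x+ut$. We have $T_t^*aT_t=e^{-iukt}a+w_t$. Up to a scalar,
\[
-iT_t^*\partial_tT_t=-uP+\Phi(-ie^{iukt}\partial_tw_t).
\]
Since $\omega w_t-i\partial_tw_t=v-ve^{-iukt}$, the terms linear in the field add up to $\Phi(v_x-v)$, as in $K_u$. What remains, up to a scalar, is
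\begin{equation}\label{U}
\int\omega|w_t+f^0_{x'}-f^0|^2dk-\int\omega_u|f^u_x-f^u|^2dk-Fx'.
\end{equation}

For real $c_j$ with $\sum c_j=0$ one has
\[
\int_0^\infty\Big|\sum_jc_je^{-ika_j}\Big|^2\frac{dk}{k^2}=-\pi\sum_{i<j}c_ic_j|a_i-a_j|.
\]
Apply this to $n=\pm1$ separately. The terms proportional to $|x|$ cancel. Up to a scalar, (\ref{U}) equals
\[
-Fx'-\frac{g^2}4\sum_{n=\pm1}\frac{nu}{s_n}\big(2|x'-n(t+R)|-|x'-n(t+2R)|\big).
\]
For $|x'|<t+R$ the slope is $-F+\frac{g^2}4\sum_nu/s_n$, which vanishes by (\ref{ohm}). Elsewhere it is at most $C|u|/(1-|u|)$ in modulus. The scalars are absorbed in $\vartheta$.
\end{proof}

\section{Localization in position space}

In this section and the next, $f$ stands for $f^u$ and $K=K_u+m+1\ge1$. Constants are locally uniform in $u$.

Let $\eta\in C_0^\infty(-1,1)$ be real and even with integral one, and let $\zeta(k)=\int\eta(z)e^{-ikz}dz$. We conjugate $K$ with $W((1-\zeta)f)$, which commutes with $x$, and keep the name $K$. The field energy in (\ref{Ku}) becomes $\int\omega_uc^*c\,dk$, where
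\[
c=a+d_x,\qquad d_x=f_x-\zeta f .
\]
Put $\Phi_c(h)=\Phi(h)+2\Re\br{h,d_x}$. For $h$ independent of $x$,
\begin{equation}\label{Kc}
i[K,\Phi(h)]=\Phi_c(i\omega_uh),\qquad\|\Phi_c(h)K^{-1/2}\|\le C\|(1+\omega^{-1/2})h\|.
\end{equation}

\begin{lemma}[vanishing of the maximal velocity]\label{loc}
Let $\chi\in C_0^\infty(\R)$ and $q\in\mathbb N$. For $t,z\in\R$, $E\ge1$ and $\rho=E^3\br{t}^{4/5}$,
\[
\big\|\br{(x-z)/\rho}^q\,e^{-itK}\chi(K/E)\,\br{(x-z)/\rho}^{-q}\big\|\le C_{q,\chi}.
\]
\end{lemma}

\begin{proof}
Choose $\chi_1,\chi_2\in C_0^\infty$ with values in $[0,1]$, such that $\chi_1=1$ on ${\rm supp}\,\chi$ and $\chi_2=1$ on ${\rm supp}\,\chi_1$. Let
\[
\nu=\lceil\br{t}^{2/5}\rceil,\qquad\tau=t/\nu,\qquad{\cal U}=e^{-i\tau K}\chi_1(K/E).
\]
Then $e^{-itK}\chi(K/E)={\cal U}^\nu\chi(K/E)$.

\emph{Step 1.} The iterated commutators $\ad_x^jK$ are bounded relative to $K^{1/2}$. For $\phi$ supported in a fixed interval, the Helffer--Sj\"ostrand formula gives $\|\ad_x^j\phi(K/E)\|\le C_j\|\phi\|_{C^{j+2}}$. Write ${\cal U}$ as a product of $\chi_1(K/E)$ and at most $|\tau|+1$ contractions $e^{-i\sigma K}\chi_2(K/E)$ with $|\sigma|\le1$. By the Leibniz rule,
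\begin{equation}\label{ad}
\rho^{-j}\|\ad_x^j{\cal U}\|\le C_j(E^3\br{\tau}/\rho)^j\le C_j\br{t}^{-j/5}.
\end{equation}

\emph{Step 2.} The first commutator is smaller than (\ref{ad}) indicates. Let $\varphi$ be real with $\varphi'\in H^2(\R)$, and put $h=\widehat{\varphi'}/(2\sqrt{2\pi}\,ikf)$. Then $2\Re\br{h,d_x}=\varphi(x)$ up to a constant. By (\ref{Kc}),
\[
\varphi(x(\tau))-\varphi(x)=\Phi_c(h)(\tau)-\Phi_c(h)-\int_0^\tau\Phi_c(i\omega_uh)(\sigma)\,d\sigma .
\]
Since $|h|\le C|k|^{1/2}|\widehat{\varphi'}|$, it follows that
\[
\big\|[\varphi(x),e^{-i\tau K}]\chi_1(K/E)\big\|\le C\sqrt E\,\big(\|\varphi'\|_{H^1}+|\tau|\,\|\varphi''\|_{H^1}\big).
\]
Apply this to the real and imaginary parts of $\varphi=\log y$, where $y=i+(x-z)/\rho$. As $|\tau|\le\rho$, the right side is at most $C\sqrt{E/\rho}\le C\br{t}^{-2/5}$. By (\ref{exp}) and Step 1, $[\varphi(x),\chi_1(K/E)]=O(1/\rho)$. Using (\ref{exp}) once more, together with (\ref{ad}) for $j=2$, we obtain
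\begin{equation}\label{first}
\rho^{-1}\|[x,{\cal U}]\,y^{-1}\|\le C\br{t}^{-2/5}.
\end{equation}

\emph{Step 3.} We have the finite expansion
\[
y^q\,{\cal U}\,y^{-q}=\sum_{j=0}^q\binom qj\rho^{-j}(\ad_x^j{\cal U})\,y^{-j}.
\]
By (\ref{ad}) and (\ref{first}) its norm is at most $1+C_q\br{t}^{-2/5}$. The $\nu$-th power of this number is bounded. By the same expansion, $y^q\chi(K/E)y^{-q}$ is bounded.
\end{proof}

\section{Momentum balance}

For $r=(r_+,r_-)$ with $r_\pm\ge0$ put
\[
\ell_r(k)=k\zeta(k)f(k)\big(e^{i|k|r_n}-1\big).
\]
By (\ref{fu}), $\|\omega^{1/2}\ell_r\|\le C$ and $\|\omega^{-1/2}\ell_r\|^2\le C(r_++r_-)$. For $r_\pm\ge2$,
\begin{equation}\label{ell}
\|\ell_r\|^2=\sum_n\frac{g^2}{2\pi s_n^2}\log r_n+O(1).
\end{equation}
The next lemma says that $P+\Phi(\ell_r)$ is conserved while the particle stays between two incoming characteristics, and that it measures the position.

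\begin{lemma}\label{bal}
Let $L\ge2$ and $r_n(\sigma)=L+s_n(t-\sigma)$ for $0\le\sigma\le t$.
\begin{enumerate}
\item[(i)] The Heisenberg derivative of $P+\Phi(\ell_{r(\sigma)})$ is a uniformly bounded function $\Delta_\sigma(x)$. It vanishes for $|x|\le\min_nr_n(\sigma)-1$.
\item[(ii)] One has $P+\Phi(\ell_{(L,L)})=S_L(x)+R_L$. The norms $\|S_L'\|_\infty$ and $\|S_L''\|_{H^1}$ are bounded uniformly in $L$. For $|x|\le L-1$, $S_L(x)-\gamma x$ is a constant independent of $L$. The symmetric form $R_L$ satisfies
\begin{equation}\label{RL}
|\br{\Xi,R_L\Psi}|\le C\|K^{1/2}\Xi\|\,\|K^{1/2}(L+\br{x})^{1/2}\Psi\|.
\end{equation}
\end{enumerate}
Moreover $|\br{\Xi,P\Psi}|\le C\|K^{1/2}\Xi\|\,\|K^{1/2}\br{x}\Psi\|$.
\end{lemma}

\begin{proof}
(i) The field energy equals $\dG(\omega_u)+\Phi(v_x-\zeta v)+\|\omega_u^{1/2}d_x\|^2$. Hence
\[
i[K,P]=\Phi(ik\zeta v)-2\int\omega_uf^2k\zeta\sin kx\,dk .
\]
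Since $(i\omega_u+\partial_\sigma)\ell_{r(\sigma)}=-ik\zeta v$, the field operators cancel in the Heisenberg derivative, by (\ref{Kc}). What remains is
\begin{align*}
\Delta_\sigma(x)&=2\int\omega_uf^2k\zeta\,\big[\zeta\sin(|k|r_n)-\sin(|k|r_n+kx)\big]dk\\
&=\sum_n\frac{ng^2}{4s_n}\big[1-(\eta*{\rm sgn})(r_n+nx)\big].
\end{align*}

(ii) Write $\ell=\ell_{(L,L)}$ and substitute $a=c-d_x$. This gives
\[
R_L=p+\int k\,c^*c\,dk+\Phi_c(\ell-kd_x),\qquad S_L=\int k|d_x|^2dk-2\Re\br{\ell,d_x}.
\]
Since $|k|\le C\omega_u$ and $\|\omega^{-1/2}(\ell-kd_x)\|^2\le C(L+\br{x})$, we obtain (\ref{RL}). By (\ref{fu}),
\begin{align*}
S_L(x)&=\sum_n\frac{ng^2}{4\pi s_n^2}\int_0^\infty\big[1-\zeta^2-2\zeta\cos k(L+nx)+2\zeta^2\cos kL\big]\frac{dk}{k^2}\\
&={\rm const}+\sum_n\frac{ng^2}{4s_n^2}\big[(\eta*|\cdot|)(L+nx)-L\big].
\end{align*}
For $|x|\le L-1$ the last sum is $\gamma x$. The same substitution with $\ell=0$ gives the bound on $P$.
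\end{proof}

\begin{lemma}[basic estimate]\label{basic}
Let $\chi\in C_0^\infty(\R)$, $M\ge1$ and $t\ge0$. Let $\ell=\ell_r$ with $r_n=2M+2+s_nt$. For $\Psi'\in D(x)\cap D(\Phi(\ell))$,
\[
\big\|1_{|x|\le M}\big(\gamma x\,e^{-itK}\chi(K)-e^{-itK}\chi(K)\Phi(\ell)\big)\Psi'\big\|\le C_\chi\sqrt M\,\|\br{x}\Psi'\|.
\]
\end{lemma}

\begin{proof}
Assume $\|\br{x}\Psi'\|=1$. Let $L=2M+2$, let $\tilde\chi\in C_0^\infty$ be real and equal to $1$ on ${\rm supp}\,\chi$, and let $\Xi$ be a unit vector. Put
\[
\Psi_\sigma=e^{-i\sigma K}\chi(K)\Psi',\qquad\Xi_\sigma=e^{i(t-\sigma)K}\tilde\chi(K)1_{|x|\le M}\Xi .
\]
Both vectors lie in $Q_1$. By Lemma \ref{bal},
\[
\br{\Xi_t,(S_L+R_L)\Psi_t}-\br{\Xi_0,(P+\Phi(\ell))\Psi_0}=\int_0^t\br{\Delta_\sigma\Xi_\sigma,\Psi_\sigma}\,d\sigma .
\]

The support of $\Delta_\sigma$ has distance at least $M+(1-|u|)(t-\sigma)$ from $[-M,M]$. Split this interval into pieces of length at most one, and apply Lemma \ref{loc} with $E=1$ and $q=15$ to each piece. This gives $\|\Delta_\sigma\Xi_\sigma\|\le CM(M+t-\sigma)^{-3}$, so the integral is $O(1)$.

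Next apply (\ref{RL}) with the weight placed on $\Xi_t$. By (A2), $\br{\Xi_t,R_L\Psi_t}=O(\sqrt M)$. In the same way $\br{\Xi_0,P\Psi_0}=O(1)$. Finally, $[S_L,\tilde\chi(K)]$ and $[\Phi(\ell),\chi(K)]$ are uniformly bounded, by (A2) and because $\|\omega^{1/2}\ell\|\le C$. The supremum over $\Xi$ gives the claim.
\end{proof}

\begin{proposition}\label{gauss}
Under $e^{-itK_u}$, in every state, the law of $x(t)/\sqrt{\log t}$ converges to ${\cal N}(0,2/(\pi\gamma))$.
\end{proposition}

\begin{proof}
By density it suffices to consider $\Psi_t=e^{-itK}\chi(K)\Psi'$, with $\chi$ real and $\Psi'\in D(x)\cap D(\Nf^{1/2})$. Let $t\ge3$. Lemma \ref{basic} and (\ref{ell}) give
\[
\|1_{M/2<|x|\le M}\Psi_t\|\le C\big(M^{-1}\sqrt{\log(t+M)}+M^{-1/2}\big).
\]
Sum this over dyadic multiples of $(\log t)^{3/4}$. With $M=(\log t)^{3/4}$ from now on, we obtain $\|1_{|x|>M}\Psi_t\|\to0$.

Put $\beta=(\log t)^{-1/2}$ and consider the vector
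\[
1_{|x|\le M}\,e^{-i\theta\beta\gamma x}\,e^{-itK}\chi(K)\,e^{i\theta\beta\Phi(\ell)}\Psi' .
\]
Since $\Phi(\ell)$ commutes with $x$, Lemma \ref{basic} shows that its derivative in $\theta$ is $O(\beta\sqrt M)=o(1)$, uniformly in $\theta$. Hence
\[
\br{\Psi_t,e^{i\theta\beta\gamma x}\Psi_t}=\br{\chi(K)^2\Psi',e^{i\theta\Phi(\beta\ell)}\Psi'}+o(1).
\]
Now $\beta\ell\to0$ weakly, and $\|\beta\ell\|^2\to2\gamma/\pi$ by (\ref{ell}). Testing on coherent vectors shows that $e^{i\theta\Phi(\beta\ell)}$ converges weakly to the scalar $e^{-\theta^2\gamma/\pi}$. Thus $\beta\gamma x(t)$ is asymptotically Gaussian with variance $2\gamma/\pi$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

We undo the conjugation made in Section 7. Put ${\cal W}_t=e^{itH_F}T_te^{-itK_u}$. By Lemma \ref{frame},
\begin{equation}\label{duh}
\partial_t{\cal W}_t=ie^{itH_F}T_tU_te^{-itK_u}
\end{equation}
as forms on $Q_1$.

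Fix $\chi\in C_0^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. The function $U_t$ vanishes for $|x|\le(1-|u|)t$. Lemma \ref{loc} with $q=15$ gives, uniformly in $R$,
\begin{equation}\label{cook}
\|U_te^{-itK_u}\chi(K/E)\Theta\|\le C|u|\,E^{45}\br{t}^{-2}\|\br{x}^{15}\Theta\|.
\end{equation}
By Cook's method, ${\cal W}_t$ converges strongly to an isometry ${\cal W}_F^R$. For $\Psi={\cal W}_F^R\Theta$ we have $\|e^{-itH_F}\Psi-T_te^{-itK_u}\Theta\|\to0$. Since $T_t^*xT_t=x+ut$, Proposition \ref{gauss} shows that (\ref{clt}) holds for every unit vector in the range of ${\cal W}^R_F$.

\medskip
\noindent{\it Proof of (ii).} Take $R=0$ and $\vartheta(0)=0$, so that ${\cal W}_t=1$ at $t=0$. Put ${\cal W}_F={\cal W}_F^0$. For $\Theta\in Q_1\cap D(|x|^{15})$ and $|u|\le1/2$, (\ref{cook}) gives
\[
\|({\cal W}_F-1)\Theta\|\le C_\Theta\big(E^{-1/2}+|u|E^{45}\big).
\]
Let $F\to0$ and then $E\to\infty$. This shows that ${\cal W}_F\to1$ strongly, and hence ${\cal W}_F{\cal W}_F^*\to1$ strongly. The case $F=0$ is Proposition \ref{gauss}.

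\medskip
\noindent{\it Proof of (i).} We first note a light cone estimate. For real $\xi$,
\[
e^{-i\xi x}H_Fe^{i\xi x}=H_F+\Omega(p+\xi)-\Omega(p).
\]
The perturbation is bounded and analytic for $|\Im\xi|<m$. Its imaginary part is at most $|\Im\xi|$ in modulus, because $|\Im\sqrt{z^2+m^2}|\le|\Im z|$. Analytic continuation gives, with $\theta=m/2$,
\begin{equation}\label{cone}
\|e^{\pm\theta x}e^{-itH_F}\Psi\|\le e^{\theta t}\|e^{\pm\theta x}\Psi\|,\qquad t\ge0 .
\end{equation}

Let $\Psi\in Q_1$ have compact support in $x$. Such vectors are dense. For $R\ge1$ put $\Theta=T_0^*\Psi$ and $t_R=e^{\theta R/2}$. By (\ref{cone}) and Lemma \ref{frame}, $\|U_tT_t^*e^{-itH_F}\Psi\|\le Ce^{-\theta R}$. The adjoint of (\ref{duh}) then yields
\[
\|\Psi-{\cal W}_{t_R}\Theta\|=\|{\cal W}_{t_R}^*\Psi-\Theta\|\le Ce^{-\theta R/2}.
\]

For later times we use (\ref{cook}). Since $w_0=(f^0-f^u)(1-e^{-i\omega R})^2$, we have $\|\omega^{1/2}w_0\|^2\le CR$, and hence $\br{K}_\Theta\le CR$. The position distributions of $\Theta$ and $\Psi$ agree. With $E=R^2$ we obtain
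\[
\|({\cal W}_F^R-{\cal W}_{t_R})\Theta\|\le C\big(R^{-1/2}+R^{90}/t_R\big).
\]
Thus the distance from $\Psi$ to the range of ${\cal W}_F^R$ tends to zero as $R\to\infty$. The set of unit vectors satisfying (\ref{clt}) is closed, so it contains every state. \qed

\section{Outlook and open problems}

We have not shown that $m(t)x(t)/t$ converges in the plane. One expects the limit to be $P$ minus the momentum of the outgoing radiation. A proof seems to require that the bosons near the particle relax to their ground state, and our estimates do not give this.

For $\Omega(p)=p^2/2m$ on the line, the orthogonal complement of the range of ${\cal W}_F$ remains to be described. It presumably consists of states in which the particle passes the wave front and accelerates forever.

In three dimensions the integral that defines $m(t)$ stays bounded as $t\to\infty$. The terms that we bound by the energy are then as large as the main term. The effective mass of \cite{hhs} depends on all scales, and the present method does not determine it.

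\section{Appendix A}

\noindent{\bf (A1) Heisenberg equations.} Suppose the Hamiltonian is given by a bounded form $\mathfrak q$ on $Q$ or $Q_1$, and that $e^{i\theta Y}$ acts continuously on that space. Suppose also that $\br{\,\cdot\,,e^{i\theta Y}\cdot\,}$ is differentiable there, and that $\mathfrak q_\theta=\mathfrak q(e^{i\theta Y}\cdot,e^{i\theta Y}\cdot)$ is differentiable in norm. We define $i[H,Y]$ as the derivative of $\mathfrak q_\theta$ at $\theta=0$. For solutions $\Xi_t,\Psi_t$ of the Schr\"odinger equation,
\[
\frac d{dt}\br{\Xi_t,e^{i\theta Y}\Psi_t}=i(\mathfrak q_\theta-\mathfrak q)(e^{-i\theta Y}\Xi_t,\Psi_t).
\]
Integrating in $t$ and differentiating at $\theta=0$ gives the Heisenberg equation for $Y$ in the sense of forms. This covers $P_\kappa$, $P$ and the field operators used above.

\medskip
\noindent{\bf (A2) Functions of the energy.} Let $H+c\ge1$. Suppose that $[H,Y]$ is a form of norm $\delta$ on the form domain of $H$. The Helffer--Sjöstrand formula shows that, for $\chi\in C_0^\infty$, the operator $\chi(H)$ preserves $D(Y)$ and
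\[
\|(H+c)^{1/2}[Y,\chi(H)]\|\le C_\chi\delta .
\]
For functions of $x$ on the line we use the expansion
\begin{equation}\label{exp}
\big\|[\varphi(x),Y]-[x,Y]\varphi'(x)\big\|\le C\|\widehat{\varphi''}\|_{L^1}\|\ad_x^2Y\|.
\end{equation}
It follows from Fourier transformation and Taylor's formula for $e^{i\xi x}Ye^{-i\xi x}$. With $Y=\Omega(p)$ it shows that $[K,\varphi(x)]$ has form norm at most $C(\|\varphi'\|_\infty+\|\varphi''\|_{H^1})$.

\medskip
\noindent{\bf (A3) The soft energy as an operator.} Let $d=2$, $\Lambda=1+\dG(\omega1_{\kappa<|k|\le1})$ and ${\cal R}=(H-E_0+1)^{-1}$. We claim that $\Lambda{\cal R}$ is bounded uniformly in $\kappa$.

Conjugation with $e^{i\theta\Lambda}$ replaces $\Pi$ by $\Pi+\Phi((e^{i\theta\omega}-1)kf^\kappa_x)$ and leaves the other terms of $H$ unchanged. This is a smooth family of forms on $Q$. Its first derivative is bounded uniformly in $\kappa$, because $\omega^{1/2}kf\in L^2$. For $\Xi\in C^\infty(\Lambda)$ it follows that $\Lambda^j{\cal R}\Xi\in Q$ for all $j$, and that
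\[
\Lambda{\cal R}\Xi={\cal R}\Lambda\Xi+{\cal R}[H,\Lambda]{\cal R}\Xi .
\]
The operator $\Lambda^{1/2}{\cal R}\Lambda^{1/2}$ is uniformly bounded. By the last identity, so is $\Lambda^{3/2}{\cal R}\Lambda^{-1/2}$. Interpolation proves the claim.

The vectors ${\cal R}\Xi$ form a core for $H$. Polynomials in the fields of the modes $\kappa<|k|\le1$ map them into $Q$. On this core, (\ref{HG}) follows from (\ref{com}) and the Leibniz rule. It extends to $D(H)$ because $G$, $R$ and $S$ are bounded relative to $\Lambda$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ar} A. Arai, Ground state of the massless Nelson model without infrared cutoff in a non-Fock representation, {\it Rev. Math. Phys.} {\bf 13} (2001), 1075--1094.

\bibitem{bss} V. Betz, T. Schmidt and M. Sellke, Sub-diffusive regimes for long range self-interacting path measures, arXiv:2511.09472.

\bibitem{bo} A. D. Boozer, Advanced action in classical electrodynamics, arXiv:0807.3394.

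\bibitem{br} L. Bruneau, The ground state problem for a quantum Hamiltonian model describing friction, arXiv:math-ph/0306011.

\bibitem{bdb} L. Bruneau and S. De Bi\`evre, A Hamiltonian model for linear friction in a homogeneous medium, {\it Commun. Math. Phys.} {\bf 229} (2002), 511--542.

\bibitem{dfs} S. De Bi\`evre, J. Faupin and B. Schubnel, Spectral analysis of a model for quantum friction, arXiv:1512.05704.

\bibitem{drfs} W. De Roeck, J. Fr\"ohlich and K. Schnelli, Quantum diffusion with drift and the Einstein relation I, {\it J. Math. Phys.} {\bf 55} (2014), 075206.

\bibitem{ds} M. Duerinckx and C. Shirley, Cherenkov radiation with massive bosons and quantum friction, arXiv:2204.00557.

\bibitem{fl} W. G. Faris and R. B. Lavine, Commutators and self-adjointness of Hamiltonian operators, {\it Commun. Math. Phys.} {\bf 35} (1974), 39--48.

\bibitem{fgs} J. Fr\"ohlich, Z. Gang and A. Soffer, Friction in a model of Hamiltonian dynamics, arXiv:1110.6550.

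\bibitem{gsi} H. Grabert, P. Schramm and G.-L. Ingold, Localization and anomalous diffusion of a damped quantum particle, {\it Phys. Rev. Lett.} {\bf 58} (1987), 1285--1288.

\bibitem{gll} M. Griesemer, E. H. Lieb and M. Loss, Ground states in non-relativistic quantum electrodynamics, {\it Invent. Math.} {\bf 145} (2001), 557--595.

\bibitem{hahs} C. Hainzl, M. Hirokawa and H. Spohn, Binding energy for hydrogen-like atoms in the Nelson model without cutoffs, {\it J. Funct. Anal.} {\bf 220} (2005), 424--459.

\bibitem{ha} V. Hakim and V. Ambegaokar, Quantum theory of a free particle interacting with a linearly dissipative environment, {\it Phys. Rev. A} {\bf 32} (1985), 423--434.

\bibitem{htf} A. I. Harte, P. Taylor and \'E. \'E. Flanagan, Foundations of the self-force problem in arbitrary dimensions, arXiv:1804.03702.

\bibitem{hhs} M. Hirokawa, F. Hiroshima and H. Spohn, Ground state for point particles interacting through a massless scalar Bose field, {\it Adv. Math.} {\bf 191} (2005), 339--392.

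\bibitem{hm} F. Hiroshima and O. Matte, Ground states and associated path measures in the renormalized Nelson model, {\it Rev. Math. Phys.} {\bf 34} (2022), 2250002.

\bibitem{kv} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, {\it Commun. Math. Phys.} {\bf 104} (1986), 1--19.

\bibitem{ls} E. H. Lieb and R. Seiringer, Equivalence of two definitions of the effective mass of a polaron, {\it J. Stat. Phys.} {\bf 154} (2014), 51--57.

\bibitem{ly} E. H. Lieb and K. Yamazaki, Ground-state energy and effective mass of the polaron, {\it Phys. Rev.} {\bf 111} (1958), 728--733.

\bibitem{ne} E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, {\it J. Math. Phys.} {\bf 5} (1964), 1190--1197.

\end{thebibliography}}
\end{document}
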